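\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pow}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Dittmann's theorem]{Local fields from duality alone:\\
a short proof of Dittmann's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dittmann characterised the field $\F_q\pow{T}$ by its absolute Galois group,
its degree of imperfection, and two axioms on the $p$-torsion of its Brauer
group. We give a short elementary proof, which does not detect any valuation
in a Galois group. We show that a field $K$ of characteristic $p$ with
$[K:K^p]=p$ is local as soon as it satisfies Dittmann's duality axiom. The
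Galois group is then needed only to read off the characteristic and the number
$q$, and its maximal metabelian quotient suffices for this.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. For a field $K$ with absolute Galois group $G_K$, cyclic
algebras give a pairing
\[
  \Hom(G_K,\Z/p)\times K^\times/K^{\times p}\longrightarrow \Br(K)[p].
\]
Homomorphisms from profinite groups are understood to be continuous. The outer
$\Hom$ in (Pair) below consists of all homomorphisms of abstract groups.

\begin{theorem}[Dittmann {\cite[Theorem 1.1]{Dit}}]\label{thm:main}
Let $q$ be a power of $p$, and let $K$ be a field such that:
\begin{itemize}
\item[(Gal)] $G_K\cong G_{\F_q\pow{T}}$;
\item[(Imp)] $K$ has exponent of imperfection at most $1$;
\item[(Brau)] $\Br(K)[p]\cong\Z/p$;
\item[(Pair)] the pairing induces an isomorphism
  $K^\times/K^{\times p}\cong\Hom(\Hom(G_K,\Z/p),\Br(K)[p])$.
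\end{itemize}
Then $K\cong\F_q\pow{T}$.
\end{theorem}

\subsection*{Previous work}
Efrat and Fesenko \cite{EF} showed that (Gal) forces $K$ to carry a non-trivial
henselian valuation, and that it is far from determining $K$. Their theorem
rests on the construction of valuations from rigid elements and Milnor
$K$-theory. Dittmann starts from this valuation. He studies its residue field
by ramification theory \cite[\S3]{Dit}. He then shows, by a case analysis of
residue fields, value groups and coarsenings, that the valuation is discrete
and complete with finite residue field \cite[\S4]{Dit}.

He also proves a sharper version \cite[Theorem 5.7]{Dit}. There (Gal) is
assumed only for maximal pro-$\mathfrak C$ quotients, where $\mathfrak C$ is
the class of finite groups whose commutator subgroup is nilpotent of class at
most $2$. That proof also uses the norm residue isomorphism and a theorem of
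Chebolu, Efrat and Min\'a\v{c}.

I know of no other proof of either result. Gitin, Koenigsmann and Stock
\cite{GKS} recently gave an elementary proof of the related Galois
characterisation of $p$-adically closed fields. It too constructs valuations
from rigid elements.

\subsection*{What is new}
We replace all of the valuation theory by a direct proof of the following
statement, which assumes neither (Gal) nor (Brau).

\begin{theorem}\label{thm:local}
Let $K$ be a field of characteristic $p$ with $[K:K^p]=p$ that satisfies
\textup{(Pair)}. Then $K\cong\F_r\pow{T}$ for some power $r$ of $p$.
\end{theorem}

The pairing gives a residue functional on $K$ (\S\ref{sec:res}). This
functional makes the additive group of $K$ locally compact (\S\ref{sec:top}).
Elements of $K$ can then be expanded in Laurent series (\S\ref{sec:series}).
Two short counting arguments (\S\ref{sec:gal}) now give
Theorem~\ref{thm:main}, in the following stronger form.

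\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} remains true if \textup{(Brau)} is weakened to
$\Br(K)[p]\neq0$ and \textup{(Gal)} is weakened to an isomorphism between the
maximal metabelian quotients of $G_K$ and $G_{\F_q\pow{T}}$.
\end{theorem}

Finite metabelian groups belong to $\mathfrak C$, so this also implies
\cite[Theorem 5.7]{Dit}.

\subsection*{Facts used}
We use no result of \cite{Dit} or \cite{EF}. Besides linear algebra, basic
point-set topology and Kummer theory, we need three textbook facts.

\begin{itemize}
\item[(F1)] Let $K$ have characteristic $p$, and put $\wp(x)=x^p-x$. Then
$\Hom(G_K,\Z/p)\cong K/\wp K$, and the pairing becomes a symbol
$[a,b)\in\Br(K)[p]$ for $a\in K$ and $b\in K^\times$. It is additive in $a$,
multiplicative in $b$, and zero for $a\in\wp K$. Moreover $[a,a)=0$ for
$a\ne0$, because for $a\notin\wp K$ a root of $X^p-X-a$ has norm $a$
\cite[XIV, \S5]{Ser}.
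\item[(F2)] A finite extension of $\F_p\pow{T}$ is isomorphic to
$\F_r\pow{T}$ for some power $r$ of $p$ \cite[II, \S\S2, 4]{Ser}.
\item[(F3)] The quotient of $G_{\F_q\pow{T}}$ by its wild inertia subgroup,
which is a pro-$p$ group, has the profinite presentation
$\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle$
\cite[Theorem 7.5.3]{NSW}.
\end{itemize}
Fact (F3) is used only at the very end, to show that $r=q$.

\section{A residue functional}\label{sec:res}

In \S\S\ref{sec:res}--\ref{sec:series}, $K$ is as in Theorem~\ref{thm:local}.
Subgroups of $K$ are additive subgroups. A \emph{functional} is an
$\F_p$-linear map to $\F_p$, and $V^*$ is the space of all functionals on $V$.
Recall that a functional on a subspace always extends to the whole space.

Fix $t\in K\setminus K^p$. Every $b\in K$ can be written uniquely as
$\sum_{i=0}^{p-1}t^ib_i^p$ with $b_i\in K$. By the injectivity in (Pair), the
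map $[\,\cdot\,,t)$ is not zero. Choose a functional $\varepsilon$ on
$\Br(K)[p]$ such that
\[
  \lambda(x)=\varepsilon[x,t)
\]
is a non-zero functional on $K$. For $c\in K$ put $\lambda_c(x)=\lambda(cx)$.

\begin{lemma}\label{lem:res}
\textup{(a)} For $x\in K$ we have $\lambda(x^p)=\lambda(x)$, and
$\lambda(t^ix^p)=0$ for all integers $i$ prime to $p$.

\textup{(b)} Every functional on $K$ that vanishes on $\wp K$ equals
$\lambda_c$ for some $c\in K$.
\end{lemma}

\begin{proof}
(a) The first claim holds because $\lambda$ vanishes on $\wp K$. The second
follows from $0=[t^ix^p,t^ix^p)=i\,[t^ix^p,t)$ for $x\neq0$.

(b) Put $\langle a,b\rangle=[ab,b)$ for $b\ne0$, and $\langle a,0\rangle=0$.
This is additive in $a$. It is skew-symmetric, since
$[ab,b)+[ab,a)=[ab,ab)=0$ for $ab\neq 0$. Hence it is also additive in $b$.
Now $\langle a,t^iy^p\rangle=[a\cdot it^iy^p,t)$. So if $b=\sum t^ib_i^p\neq0$
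and $b'=\sum it^ib_i^p$, then
\begin{equation}\label{eq:schmid}
  [x,b)=\langle x/b,\,b\rangle=[xb'/b,\,t)\qquad\text{for all }x\in K.
\end{equation}
A functional on $K/\wp K$ lifts along the surjection $\varepsilon$ to a
homomorphism $K/\wp K\to\Br(K)[p]$. By (Pair), the functional therefore equals
$\varepsilon[\,\cdot\,,b)$ for some $b$. By \eqref{eq:schmid} this is
$\lambda_{b'/b}$.
\end{proof}

\section{Local compactness}\label{sec:top}

Since $K$ is a field and $\lambda\ne0$, the symmetric bilinear form
$\lambda(xy)$ is non-degenerate. Write $S^\perp$ for the orthogonal of
$S\subseteq K$. Call a subgroup $A\subseteq K$ \emph{large} if every
functional vanishing on $A$ is some $\lambda_c$. Equivalently,
$c\mapsto\lambda_c$ is a bijection $A^\perp\to(K/A)^*$.

If $A$ is large, then so is every subgroup containing $A$, and so is $aA$ for
$a\in K^\times$. If $A$ and $B$ are large, so is $A\cap B$, because a
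functional vanishing on $A\cap B$ is the sum of one vanishing on $A$ and one
vanishing on $B$. The subgroups $\ker\lambda_c$ are large and have
intersection $0$.

We take the large subgroups as a basis of neighbourhoods of $0$. This makes
$(K,+)$ a Hausdorff topological group whose open subgroups are exactly the
large ones. Multiplication by any $a\in K^\times$ is a homeomorphism.

\begin{lemma}\label{lem:compact}
If $A$ is an open subgroup, then $A^\perp$ is compact.
\end{lemma}

\begin{proof}
By Tychonoff's theorem, $A^\perp\cong(K/A)^*$ is compact in the topology of
pointwise convergence. So it suffices to show that, for each open subgroup
$B$, the subgroup $A^\perp\cap B$ is cut out of $A^\perp$ by finitely many
equations $\lambda_c=0$.

The form $\lambda(xy)$ induces a pairing between
\[
  V=A^\perp/(A^\perp\cap B)\qquad\text{and}\qquad W=B^\perp/(B^\perp\cap A).
\]
A functional on $V\subseteq K/B$ extends to $K/B$, so it is induced by some
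$\lambda_c$ with $c\in B^\perp$. Thus $W\to V^*$ is surjective. By symmetry,
so is $V\to W^*$. If $V$ were infinite, we would get $|W|\ge2^{|V|}$ and then
$|V|\ge2^{|W|}$, contradicting Cantor's theorem. So $V$ is finite, and its
finitely many functionals give the required equations.
\end{proof}

In particular $K$ is not discrete. Otherwise $K=0^\perp$ would be compact and
discrete, hence finite, hence perfect.

The next lemma is the heart of the proof. As motivation, if $K=\F_q\pow{t}$,
then its two subgroups $A$ and $B$ are the valuation ring and the maximal
ideal.

\begin{lemma}\label{lem:key}
The subgroups
\[
  A=\{x\in K: tx^p\in\wp K\}\qquad\text{and}\qquad
  B=\{y\in K: t^{-1}y^p\in\wp K\}
\]
are open, and $B\subseteq A^\perp$. Hence $A^\perp$ is a compact open subgroup
of $K$.
\end{lemma}

\begin{proof}
The additive map $x\mapsto tx^p$ embeds $K/A$ into $K/\wp K$. So by
Lemma~\ref{lem:res}(b), a functional vanishing on $A$ has the form
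$x\mapsto\lambda(ctx^p)$. Write $ct=\sum_{i=0}^{p-1} t^id_i^p$. By
Lemma~\ref{lem:res}(a), $\lambda(ctx^p)=\lambda(d_0x)$. Thus $A$ is open. The
same argument applies to $B$.

Let $x\in A$ and $y\in B$. There are $u,w\in K$ with $u=u^p-tx^p$ and
$w=w^p-t^{-1}y^p$. Multiplying these equations gives
\[
  uw=(uw)^p-t(xw)^p-t^{-1}(uy)^p+(xy)^p .
\]
Apply $\lambda$. By Lemma~\ref{lem:res}(a) we get
$\lambda(uw)=\lambda(uw)+\lambda(xy)$, so $\lambda(xy)=0$. Thus $A^\perp$
contains $B$ and is open. It is compact by Lemma~\ref{lem:compact}.
\end{proof}

\section{Laurent series}\label{sec:series}

Let $A$ be as in Lemma~\ref{lem:key}, and put $M=A^\perp$. Call a subgroup $S$
\emph{bounded} if $xS\subseteq M$ for some $x\in K^\times$. In that case
$S^\perp$ contains $xA$, so it is open. Also $S$ lies in the compact group
$x^{-1}M$, so it meets every open subgroup in a subgroup of finite index
in $S$.

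\begin{lemma}\label{lem:pi}
There is $\pi\in K^\times$ such that the ring $\F_p[\pi^{-1}]$ is not bounded.
\end{lemma}

\begin{proof}
If $\F_p[t]$ is not bounded, take $\pi=t^{-1}$. Otherwise choose $c$ with
$\lambda(c)\neq0$. Then $I=(c\,\F_p[t])^\perp$ is an open $\F_p[t]$-submodule
of $K$, and $1\notin I$. Since $t\notin K^p$, it is transcendental over
$\F_p$. So the bounded group $\F_p[t]$ is infinite, and it contains a non-zero
element $\pi$ of $I$. As $1\notin I$, the polynomial $\pi$ is not constant.
Hence $\F_p[\pi^{-1}]$ is infinite.

If $\F_p[\pi^{-1}]$ were bounded, $I$ would likewise contain a non-zero
polynomial $g$ in $\pi^{-1}$. We may take $g$ monic, of degree $n$ say. Then
$\pi^ng$ lies both in $I$ and in $1+\pi\F_p[\pi]\subseteq1+I$. This
contradicts $1\notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use twice that a decreasing sequence of compact subgroups with intersection
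$0$ eventually lies in any given neighbourhood of $0$.

Take $\pi$ as in Lemma~\ref{lem:pi}. Then $\bigcap_{n\ge0}\pi^nM=0$, since any
$x$ in this intersection satisfies $x\,\F_p[\pi^{-1}]\subseteq M$. So for some
$N$ the compact open subgroup
\[
  \Lambda=M\cap\pi M\cap\dots\cap\pi^NM
\]
lies in $\pi^{-1}M$. It follows that
$\pi\Lambda\subseteq M\cap\pi M\cap\dots\cap\pi^{N+1}M\subseteq\Lambda$. The
compact open subgroups $\pi^n\Lambda$ therefore decrease to $0$, and so they
form a basis of neighbourhoods of $0$. Since $K$ is not discrete,
$\Lambda\neq0$. After dividing $\Lambda$ by one of its non-zero elements, we
may assume that $1\in\Lambda$. In particular $\pi^n\to0$.

Since $\Lambda$ is compact, every series $g\in\F_p\pow{T}$ converges at
$T=\pi$. The map $g\mapsto g(\pi)$ is additive. It is continuous, as it sends
$T^n\F_p[[T]]$ into $\pi^n\Lambda$. The identity $(gh)(\pi)=g(\pi)h(\pi)$
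holds for Laurent polynomials, and follows in general by passing to the limit
first in $g$ and then in $h$. So we have a field embedding
$\F_p\pow{T}\to K$.

Let $R$ be a set of representatives for the finite group $\Lambda/\pi\Lambda$.
Each $x\in\Lambda$ can be expanded as $\sum_{n\ge0}e_n\pi^n$ with $e_n\in R$.
Collecting terms gives
\[
  x=\sum_{e\in R}e\cdot\Bigl(\,\sum_{n:\,e_n=e}\pi^n\Bigr).
\]
For arbitrary $x\in K$ we have $\pi^nx\to0$, so $\pi^nx\in\Lambda$ for some
$n$. Hence the finite set $R$ spans $K$ over $\F_p\pow{T}$, and (F2) finishes
the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:gal}

It suffices to prove Theorem~\ref{thm:sharp}. Put $F=\F_q\pow{T}$ and fix an
isomorphism $G_K/G_K''\cong G_F/G_F''$, where a prime denotes the closed
commutator subgroup.

The group $\Hom(G_F,\Z/p)\cong F/\wp F$ is countably infinite. Indeed, each
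$x\in T\F_q[[T]]$ equals $\wp(-\sum_{n\ge0}x^{p^n})$, and the elements
$T^{-n}$ with $n>0$ prime to $p$ are distinct modulo $\wp F$. By (F2), the same
conclusion holds for every finite extension of $F$. In particular
$\Hom(G_K,\Z/p)\cong\Hom(G_F,\Z/p)$ is infinite. As $\Br(K)[p]\ne0$, (Pair)
shows that $K^\times/K^{\times p}$ is uncountable.

\emph{The characteristic.} Suppose that $K$ does not have characteristic $p$.
The extension $E=K(\mu_p)$ is abelian of degree prime to $p$. Taking norms and
using Kummer theory, we get
\[
  K^\times/K^{\times p}\hookrightarrow E^\times/E^{\times p}\cong\Hom(G_E,\Z/p).
\]
As $G_K'\subseteq G_E$, every character of $G_E$ factors through $G_E/G_K''$.
Our isomorphism identifies this group with $G_L/G_F''$ for some finite
extension $L/F$. So $\Hom(G_E,\Z/p)$ embeds into the countable group
$\Hom(G_L,\Z/p)$, a contradiction.

Thus $K$ has characteristic $p$. It is imperfect, since
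$K^\times/K^{\times p}$ is non-trivial, so $[K:K^p]=p$ by (Imp).
Theorem~\ref{thm:local} gives $K\cong\F_r\pow{T}$ for some power $r$ of $p$.

\emph{The number $q$.} By (F3), for $n$ prime to $p$ the group
$\Hom(G_F,\Z/n)$ has order $n\cdot\gcd(n,q-1)$. Likewise the isomorphic group
$\Hom(G_K,\Z/n)$ has order $n\cdot\gcd(n,r-1)$. Taking $n=(q-1)(r-1)$ gives
$r=q$. \qed

\section{Remarks and attributions}

\subsection*{Sharpness}
Local fields satisfy (Pair) by local class field theory
\cite[Proposition 2.2]{Dit}. So among fields of characteristic $p$ with
$[K:K^p]=p$, the axiom (Pair) characterises the local fields. The condition on
$[K:K^p]$ cannot be dropped. Perfect fields satisfy (Pair) trivially, and Fehm
constructed a non-local field of characteristic $p$ satisfying (Gal), (Brau)
and (Pair) \cite[Remark 4.8]{Dit}.

\subsection*{Sources of the ideas}
In characteristic $p$, the $p$-part of local class field theory can be derived
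from the residue pairing, as in the work of Kawada and Satake \cite{KS}. Our
proof runs in the opposite direction. Formula \eqref{eq:schmid} is an abstract
form of Schmid's residue formula \cite[XIV, \S5]{Ser}. It expresses the
classical fact that $[a,b)$ depends only on the differential form $a\,db/b$
\cite[\S9.2]{GS}. The topology of \S\ref{sec:top} is modelled on the linear
Mackey topology from Lefschetz's theory of linearly compact spaces
\cite[\S10]{Koe}. Dittmann also combines (Pair) with Cantor's theorem, to show
that a residue field is finite \cite[Lemma 4.4]{Dit}. The construction of
$\Lambda$ is the first step of Willis's tidying procedure \cite{Wil}.

Section~\ref{sec:series} could be replaced by citing Ellis's theorem on
separately continuous group operations \cite{Ell} and the classification of
locally compact fields \cite[Chapter I]{Wei}. We gave the direct argument so
that the proof depends on neither.

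\begin{thebibliography}{NSW}

\bibitem[Dit]{Dit} P.~Dittmann, \emph{Characterising local fields of positive
characteristic by Galois theory and the Brauer group}, Compositio Math.
\textbf{161} (2025), no.~8; arXiv:2309.05398. Numbering follows the arXiv
version.

\bibitem[EF]{EF} I.~Efrat and I.~Fesenko, \emph{Fields Galois-equivalent to a
local field of positive characteristic}, Math. Res. Lett. \textbf{6} (1999),
345--356.

\bibitem[Ell]{Ell} R.~Ellis, \emph{Locally compact transformation groups},
Duke Math. J. \textbf{24} (1957), 119--125.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and
Galois Cohomology}, 2nd ed., Cambridge University Press, 2017.

\bibitem[GKS]{GKS} L.~Gitin, J.~Koenigsmann and B.~Stock, \emph{The Galois
characterisation of $p$-adically closed fields -- A modern perspective},
arXiv:2602.08095 (2026).

\bibitem[KS]{KS} Y.~Kawada and I.~Satake, \emph{Class formations II},
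J. Fac. Sci. Univ. Tokyo Sect.~I \textbf{7} (1956), 353--389.

\bibitem[Koe]{Koe} G.~K\"othe, \emph{Topological Vector Spaces I}, Springer,
1969.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology
of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in
Mathematics 67, Springer, 1979.

\bibitem[Wei]{Wei} A.~Weil, \emph{Basic Number Theory}, 3rd ed., Springer,
1974.

\bibitem[Wil]{Wil} G.~Willis, \emph{The structure of totally disconnected,
locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

\end{thebibliography}

\end{document}
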